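# Low-rank splits and the cost of fitting Gaussian latent tree models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations are needed to estimate, in total variation, the law of the $n$ observed variables of a Gaussian tree model with hidden nodes. The tree is unknown and the parameters are arbitrary, so all singular and unidentified points of the model are allowed. With unlimited computation, or with the tree given, about $n/\varepsilon^2$ observations suffice for accuracy $\varepsilon$. We give a polynomial-time estimator that needs $n^{3/2}/\varepsilon^2$ observations, up to logarithmic factors. We show that this rate is optimal under the bipartite planted clique conjecture. The same rate holds for well-conditioned Gaussian models with hidden nodes on any unknown graph of bounded treewidth. For discrete tree models, the method estimates the covariance matrix at this rate.

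## 1. Introduction

A fully observed tree model is easy to fit. For binary or Gaussian variables, the Chow–Liu tree achieves error $\varepsilon$ in total variation from about $n/\varepsilon^2$ observations, whatever the parameters are [10, 26]. Hidden nodes change the picture. Zwiernik and Smith [27] showed that the parameters of a binary tree model can be written in terms of observed moments, but only away from a set on which covariances vanish. On that set the parameters are not identified and the fibers may be singular. They pointed to Gaussian trees and to more general graphs as the next cases to consider.

The distribution of the observed variables is identified everywhere. It is therefore natural to ask how much data is needed to estimate it *uniformly over the whole model*, and whether an efficient algorithm needs more. We answer this for Gaussian trees. Up to factors of lower order, the numbers of observations are as follows.

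| | unlimited computation | polynomial time |
|---|---|---|
| tree known | $n/\varepsilon^2$ | $n/\varepsilon^2$ |
| tree unknown | $n/\varepsilon^2$ | $n^{3/2}/\varepsilon^2$ |

The last entry is the main result. The upper bound (Theorem 5.1) makes no assumption on the tree, the edge correlations or the condition number. The lower bound (Theorem 5.2) rests on the bipartite planted clique conjecture. The ordinary planted clique conjecture already gives a polynomial gap.

A simple example explains the exponent. Take $q$ disjoint groups $C_1,\dots,C_q$ of $t$ observed variables, with $qt$ of order $n$, and give each group its own hidden parent. The covariance matrix is

$$\Sigma=I+\frac{\theta}{t}\sum_{g=1}^q \mathbf 1_{C_g}\mathbf 1_{C_g}^{\top}.\tag{1}$$

With $m$ observations, individual covariances reveal the groups when $\theta\gg t/\sqrt m$, and eigenvectors reveal them when $\theta\gg\sqrt{n/m}$. Missing the groups costs $q\theta^2$ in squared Frobenius norm. A procedure limited to these two devices can therefore lose $\min(nt,\,n^2/t)/m$. This is largest at $t=\sqrt n$, where it equals $n^{3/2}/m$. We prove that no Gaussian tree model is essentially harder than this one.

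Our estimator does not reconstruct the tree. It divides the variables into two groups, regresses one group on the other, and continues inside each group. A division of $N$ variables need not be a split of the true tree. It only has to leave about $\sqrt N$ significant canonical correlations, and such a division can be found by a reachability computation in a directed graph.

Earlier uniform guarantees for latent trees concern discrete variables. Farach and Kannan [13] treated the symmetric binary model under a lower bound on correlations. Cryan, Goldberg and Goldberg [8] gave a polynomial-time algorithm for all binary models. Kandiros, Daskalakis, Dagan and Choo [15] reached $\tilde O(n^{14}/\varepsilon^6)$ observations in the symmetric case, and asked whether there is a gap between statistical and computational requirements. Our results answer the Gaussian form of that question. For larger alphabets the problem contains noisy parity [18].

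For Gaussian variables, methods that recover the tree [7, 19], or a sparse plus low-rank decomposition [4], require nondegeneracy or incoherence. We know of no earlier polynomial-time bound for the whole class better than the $n^2/\varepsilon^2$ of the sample covariance matrix. A related barrier is known for graphon estimation by low-degree polynomials [16].

Several tools are borrowed. The reachability step follows Cunningham's method for finding splits of a graph [9], with pivots chosen by maximal volume [14]. Singular value thresholding is used as in [3, 5]. The lower bound follows the planted clique reductions begun in [1], with the Gaussianization of [17] and the random rotations of [2].

Section 2 collects the facts we need about trees. Section 3 shows how to find splits, and Section 4 turns them into an estimator. Section 5 states the theorems. The longer proofs are in the appendices.

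## 2. Gaussian models on trees

### 2.1. Preliminaries on graphs

We say that a graph $G$ has *width at most $k$* if, for every set $U$ of nodes, one can delete at most $k$ nodes so that each remaining component contains at most $|U|/2$ elements of $U$. Forests have width at most one. Graphs of treewidth $w$ have width at most $w+1$ [21]. A partition $U=A\cup B$ is a *balanced split* if $|A|,|B|\le 2|U|/3$.

A *Gaussian model on $G$* is a centered nonsingular Gaussian vector $Y$, indexed by the nodes, whose precision matrix vanishes at nonadjacent pairs. We observe $X=(Y_i)_{i\in[n]}$, where $[n]$ is any set of $n\ge2$ nodes, and write $\Sigma=\operatorname{Cov}(X)$. Conditioning on $Y_W$ gives a Gaussian model on $G-W$.

If $G$ is a tree, we speak of a *Gaussian tree model*. Edge correlations may be zero, so forests are included. Edges of correlation $\pm1$ are covered by contracting them. Hidden nodes of degree at most two can be marginalized out, so we assume that the tree has at most $2n$ nodes.

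**Lemma 2.1.** *(i) In a Gaussian model on a graph of width at most $k$, let $U$ and $W$ be disjoint sets of nodes with $|U|\ge2$. Then $U$ has a balanced split with $\operatorname{rank}\operatorname{Cov}(Y_A,Y_B\mid Y_W)\le k$. For $W=\varnothing$ the same holds in any Markov tree model whose variables take at most $k$ real values.*

*(ii) In a forest, for any set $U$ of nodes and any $b\ge1$, one can delete at most $|U|/b$ nodes so that each component contains at most $b$ elements of $U$.*

*Proof.* (i) Let $Z$ be a set of nodes as in the definition of width. The intersections of $U$ with the components of $G-Z$, together with the singletons of $U\cap Z$, each have at most $|U|/2$ elements. If one of them has at least $|U|/3$ elements, take it as $A$. Otherwise collect them until their union first has at least $|U|/3$ elements. The two sides are conditionally independent given $Y_{Z\cup W}$, so their cross-covariance given $Y_W$ has rank at most $k$. In the discrete case $Z$ is one node with at most $k$ states.

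(ii) Root each component. Repeatedly delete a lowest node whose subtree contains more than $b$ elements of $U$, and set that subtree aside. ∎

### 2.2. Partial correlations

Write $\rho_{uv\mid W}$ for the absolute partial correlation of $Y_u$ and $Y_v$ given $Y_W$. In a tree model these quantities multiply along paths. Part (i) of the next lemma is a case of the comparisons in [6].

**Lemma 2.2.** *In a Gaussian tree model:*

*(i) if $W\subseteq W'$ and $u,v\notin W'$, then $\rho_{uv\mid W'}\le\rho_{uv\mid W}$;*

*(ii) if $i,h,r$ are distinct nodes outside $W$ and $\rho_{ih\mid W}\le\rho_{rh\mid W}$, then $\rho_{ih\mid W\cup\{r\}}\le1/\sqrt2$.*

*Proof.* Conditional models are again tree models, so we may take $W=\varnothing$ and condition on a single node $r$. Let $\alpha,\beta,\gamma$ be the absolute correlations of $i,h,r$ with their median in the tree. Then

$$\rho_{ih\mid r}=\frac{\alpha\beta(1-\gamma^2)}{\sqrt{(1-\alpha^2\gamma^2)(1-\beta^2\gamma^2)}}\le\alpha\beta=\rho_{ih},$$

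which gives (i). For (ii) we may assume $\beta>0$ and $\gamma<1$, and then $\alpha\le\gamma$. The fraction increases in $\alpha$ and in $\beta$. At $\alpha=\gamma$ and $\beta=1$ it equals $\gamma/\sqrt{1+\gamma^2}\le1/\sqrt2$. ∎

### 2.3. Conventions

Fix an accuracy $\varepsilon\in(0,1/2)$ and a failure probability $\eta\in(0,1/2)$, and put

$$L=\log\frac{n}{\varepsilon\eta}.$$

The letter $C$ denotes absolute constants. Running times count real arithmetic operations. An event is *likely* if it fails with probability at most $e^{-10L}$. We intersect $O(n^3)$ likely events, which together fail with probability at most $\eta$.

Observations are used in independent batches of size $m$, where $m$ is a sufficiently large multiple of $n+L$ or more. We use the following standard facts [20, 25].

* If $X_V$ is regressed on $X_W$ by least squares, the scatter matrix of the residuals is Wishart with scale $\operatorname{Cov}(X_V\mid X_W)$ and $m-|W|$ degrees of freedom.
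* Divided by $m$, this matrix is likely within a factor two of its scale in the positive semidefinite order.
* Each sample partial correlation is likely within
$$\delta=C\sqrt{L/m}$$
of its true value.

## 3. Low-rank splits

### 3.1. A pivot search

This subsection is deterministic. Let $\Gamma$ be a symmetric matrix indexed by a set $U$ with $|U|\ge2$. Suppose that we know $\hat\Gamma$ with $\max_{ij}|\hat\Gamma_{ij}-\Gamma_{ij}|\le\delta$. Put $\tau=(k+1)^2\delta$.

**Proposition 3.1.** *Suppose that $U$ has a balanced split $A^*\cup B^*$ with $\operatorname{rank}\Gamma_{A^*B^*}\le k$. In time $O_k(|U|^{2k+3})$ one can find a balanced split $A\cup B$ and sets $I\subseteq A$, $J\subseteq B$, with $|I|=|J|\le k$ and $\hat\Gamma_{IJ}$ invertible, such that*

$$\big|\hat\Gamma_{ij}-\hat\Gamma_{iJ}\hat\Gamma_{IJ}^{-1}\hat\Gamma_{Ij}\big|\le\tau\qquad(i\in A,\ j\in B).\tag{2}$$

*The subtracted term is zero if $I=\varnothing$. If $I=\{a\}$ and $J=\{b\}$, then also $|\hat\Gamma_{ab}|\ge\tau$ and $|\hat\Gamma_{ij}|\le|\hat\Gamma_{ab}|$ for all $i\in A$, $j\in B$.*

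*Proof.* Give the square submatrix $\hat\Gamma_{IJ}$ the *score* $|\det\hat\Gamma_{IJ}|/\tau^{|I|}$. The empty submatrix has score one.

Fix a *pivot*, that is, disjoint sets $I,J$ of equal size at most $k$. For distinct $i\notin J$ and $j\notin I$, draw an arc $i\to j$ if the matrix with rows $I\cup\{i\}$ and columns $J\cup\{j\}$ has a square submatrix of higher score than $\hat\Gamma_{IJ}$.

Suppose that $A\supseteq I$, $B\supseteq J$, and no arc leads from $A$ to $B$. Comparison with the empty submatrix shows that the pivot has score at least one. For $i\notin I$ and $j\notin J$, the left side of (2) is the ratio of the bordered determinant to $|\det\hat\Gamma_{IJ}|$, so it is at most $\tau$. If $i\in I$ or $j\in J$, it is zero. Comparison with $1\times1$ submatrices gives the last assertion.

Next we show that some pivot admits the split $A^*\cup B^*$. Consider an invertible submatrix of $\hat\Gamma_{A^*B^*}$ of order $k+1$. It is within $(k+1)\delta$ of a singular matrix in operator norm, so its inverse has an entry of size at least $1/\tau$. By Cramer's rule, one of its submatrices of order $k$ has at least the same score. Hence, among the submatrices of $\hat\Gamma_{A^*B^*}$ of order at most $k+1$, the largest score is attained in order at most $k$. For this pivot no arc leads from $A^*$ to $B^*$.

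It remains to find a balanced set with no outgoing arc. For each $v\in U$, compute the set of points reachable from $I\cup\{v\}$. Keep it if it avoids $J$ and has at most $2|U|/3$ elements. If a kept set has at least $|U|/3$ elements, output it as $A$. Otherwise take unions of kept sets until the size first reaches $|U|/3$; it is then below $2|U|/3$. For the pivot above, the set belonging to each $v\in A^*$ lies in $A^*$ and is kept, so the procedure succeeds. We try all pivots. ∎

The split found need not resemble any split of the underlying graph. The next lemma shows that its error nevertheless has low rank, apart from a few entries.

**Lemma 3.2.** *Suppose that every subset of $U$ with at least two elements has a balanced split across which $\Gamma$ has rank at most $k$. Let $N=|U|$, let $A\cup B$ be the output of Proposition 3.1, and put $\Lambda=\hat\Gamma_{AJ}\hat\Gamma_{IJ}^{-1}\hat\Gamma_{IB}$. For any $1\le b\le N$,*

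$$\Gamma_{AB}-\Lambda=F+E,\qquad \operatorname{rank}F\le 10kN/b,\qquad\|E\|_F^2\le Nb(\tau+\delta)^2.$$

*Proof.* Apply the hypothesis recursively until all parts have at most $b$ elements. There are at most $3N/b$ parts. Let $E$ consist of the entries of $\Gamma_{AB}-\Lambda$ whose two indices lie in the same part. There are at most $Nb$ such entries, each bounded by $\tau+\delta$.

Setting the same-part entries of $\Gamma$ to zero leaves two rectangles of rank at most $k$ for each subdivision. The result has rank at most $6kN/b$. Doing the same to $\Lambda$ subtracts one block of rank at most $k$ for each part, which leaves rank at most $k+3kN/b$. The matrix $F$ is the difference of the two, restricted to $A\times B$. ∎

### 3.2. Splits of a tree model

Let $W$ and $V$ be disjoint subsets of $[n]$, and write $\Sigma^V=\operatorname{Cov}(X_V\mid X_W)$. The singular values of

$$(\Sigma^V_{AA})^{-1/2}\,\Sigma^V_{AB}\,(\Sigma^V_{BB})^{-1/2}$$

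are the canonical correlations of $X_A$ and $X_B$ given $X_W$. We call $V=A\cup B$ an *$(r,\varphi)$-split* if this matrix is within squared Frobenius distance $\varphi$ of a matrix of rank at most $r$.

Lemma 3.2 gives such splits when $\Sigma$ is well conditioned. In general, small entrywise errors can be magnified by nearly collinear variables. For trees we avoid this by first conditioning on a small random set.

**Splitting rule.** Let $N=|V|\ge2$ and $N_0=\lceil10L\sqrt N\rceil$.

1. If $N_0>N/10$, divide $V$ arbitrarily into two parts whose sizes differ by at most one.
2. Otherwise, choose $R\subset V$ uniformly among sets of size $N_0$. From a fresh batch, compute the sample partial correlations on $U=V\setminus R$ given $X_{W\cup R}$.
3. Apply Proposition 3.1 to these with $k=1$, obtaining $U=A'\cup B$. Output $A=R\cup A'$ and $B$.

In all cases $|A|,|B|\le3N/4$.

**Proposition 3.3.** *Suppose that $\delta\le1/100$. In any Gaussian tree model, on an intersection of $O(n^2)$ likely events, the splitting rule returns an $(r,\varphi)$-split with*

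$$r\le C\sqrt N\,\big(L+\log(1/\delta)\big),\qquad\varphi\le CN^{3/2}\delta^2.$$

The proof is given in Appendix A.

## 4. The induced parametrization

We organize the variables in a binary hierarchy. A *cell* is a pair $(W,V)$, and the root is $(\varnothing,[n])$. If $V=A\cup B$ is the split of a cell, its children are $(W,A)$ and $(W\cup A,B)$. Cells with $|V|=1$ are not split. If every split has parts of size at most $3|V|/4$, the depth is at most $D=\lceil\log_{4/3}n\rceil$.

For a split cell put $M=\Sigma^V_{BA}(\Sigma^V_{AA})^{-1}$. Then

$$\Sigma^V=\begin{pmatrix}I&0\\M&I\end{pmatrix}\begin{pmatrix}\Sigma^A&0\\0&\Sigma^B\end{pmatrix}\begin{pmatrix}I&M^\top\\0&I\end{pmatrix},\tag{3}$$

where $\Sigma^A=\operatorname{Cov}(X_A\mid X_W)$ and $\Sigma^B=\operatorname{Cov}(X_B\mid X_{W\cup A})$ belong to the children. The matrices $M$ and the $n$ variances of the singleton cells therefore parametrize $\Sigma$. Each $\Sigma^V$ comes from a model on a subgraph of $G$, *whatever splits were chosen above it*. This is why an imperfect split does not affect the splits made later.

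For a matrix $Q$, let $Q^{[\lambda]}$ be obtained by deleting all singular values that are at most $2\lambda$.

**Lemma 4.1.** *If $\|Q-\Theta\|_{\rm op}\le\lambda$, then $\|Q^{[\lambda]}-\Theta\|_F^2\le64\sum_i\min\{\sigma_i(\Theta)^2,\lambda^2\}$.*

*Proof.* Let $p$ be the number of singular values of $\Theta$ above $\lambda$, and let $\Theta_p$ be the corresponding part of $\Theta$. By Weyl's inequality, $Q^{[\lambda]}$ has rank at most $p$. So $Q^{[\lambda]}-\Theta_p$ has rank at most $2p$ and operator norm at most $4\lambda$. Hence $\|Q^{[\lambda]}-\Theta\|_F^2\le64p\lambda^2+2\|\Theta-\Theta_p\|_F^2$. ∎

**Proposition 4.2.** *Fix a hierarchy, and suppose that each split cell $V$ carries an $(r_V,\varphi_V)$-split. From one independent batch one can compute, in polynomial time, a matrix $\hat\Sigma\succ0$ such that, on $O(n)$ likely events,*

$$\mathrm{TV}\big(N(0,\Sigma),N(0,\hat\Sigma)\big)\le C\sqrt{\frac{nL}{m}}+C\sum_{\ell=0}^{D-1}\Bigg(\sum_{V\text{ of depth }\ell}\Big[\frac{r_V(|V|+L)}{m}+\varphi_V\Big]\Bigg)^{1/2}.\tag{4}$$

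*The values $r_V$ and $\varphi_V$ need not be known.*

The proof is given in Appendix B.

## 5. Statistical and computational sample complexity

A *learner* receives independent observations of $X$ and returns a positive definite matrix $\hat\Sigma$. It *succeeds* if $\mathrm{TV}(N(0,\Sigma),N(0,\hat\Sigma))\le\varepsilon$.

**Theorem 5.1 (All Gaussian tree models).** *There is a learner running in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\eta)$ that uses*

$$O\big(n^{3/2}\varepsilon^{-2}L\log n\big)$$

*observations and succeeds with probability at least $1-\eta$ for every Gaussian tree model. If the tree is known, $O(n\varepsilon^{-2}L\log^2n)$ observations suffice in polynomial time. The latter number also suffices for an unknown tree if time is unrestricted.*

The order $n/\varepsilon^2$ is already necessary for independent coordinates with unknown variances.

To state the lower bound, let $\mathrm{BPC}(m,d,s,t)$ be the following testing problem. Under the null hypothesis we see an $m\times d$ matrix of independent fair bits. Under the alternative, a uniformly random $s\times t$ submatrix has been set to ones. A test *solves* a problem if the sum of its two error probabilities is asymptotically bounded away from one.

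The *bipartite planted clique conjecture* [22] says that no randomized polynomial-time test solves this problem when $m$ and $d$ are polynomially related, $s=o(\sqrt m)$ and $t=o(\sqrt d)$. The *planted clique conjecture* says the same of a clique of size $o(\sqrt N)$ planted in the random graph $G(N,1/2)$.

**Theorem 5.2 (The computational lower bound).** *Fix $\gamma\in(0,1/3)$. Consider polynomial-time learners that succeed with probability at least $2/3$ on every model of the form (1) with $\theta\le1$.*

*(i) Let $n^{-O(1)}\le\varepsilon\le1/200$. Under the bipartite planted clique conjecture, no such learner uses at most $(n^{3/2}/\varepsilon^2)^{1-\gamma}$ observations.*

*(ii) Let $\varepsilon=1/200$. Under the planted clique conjecture, no such learner uses at most $n^{4/3-\gamma}$ observations.*

The learner in this theorem is not required to return a tree model. The hard matrices have all eigenvalues in $[1,2]$, so the lower bound also applies to the following class.

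**Theorem 5.3 (Graphs of bounded width).** *Consider Gaussian models on unknown graphs of width at most $k$, with any number of hidden nodes. Suppose that the correlation matrix of $X$ has smallest eigenvalue at least $1/\kappa$. For fixed $k$, there is a polynomial-time learner that uses $O_k(\kappa^2n^{3/2}\varepsilon^{-2}L\log n)$ observations and succeeds with probability at least $1-\eta$.*

The last result applies to the second-order tree cumulants of the binary models in [27], including all singular points, and to larger alphabets.

**Theorem 5.4 (Discrete tree models).** *Let $X\in[-1,1]^n$ be observed from a Markov model on an unknown tree in which every variable takes at most $k$ values. For fixed $k$, one can compute in polynomial time, from $O_k(n^{3/2}\varepsilon^{-2}L\log n)$ observations, a matrix $\hat\Sigma$ such that with probability at least $1-\eta$*

$$\big\|(I+\Sigma)^{-1/2}(\hat\Sigma-\Sigma)(I+\Sigma)^{-1/2}\big\|_F\le\varepsilon.$$

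The proofs are given in Appendices C and D.

## 6. Discussion

For Gaussian trees, the failure of identifiability costs only logarithmic factors when the tree is given. When the tree is unknown, efficient estimation costs a further factor $\sqrt n$, subject to the conjecture in Theorem 5.2(i). The hard models (1) are close to the independence model, where the tree is not identified.

Three limitations should be noted. Our estimator returns a Gaussian distribution that need not be a tree model, and we do not know whether a tree model can be returned at the same rate. For graphs other than trees we need a bound on the condition number. For discrete variables we control the covariance matrix only, and make no claim about total variation.

## Appendix A. Proof of Proposition 3.3

If $N_0>N/10$, then $N\le CL\sqrt N$, and any split is an $(N,0)$-split. So assume $N_0\le N/10$.

**Step 1: few variables are close to any node.** For each node $h\notin W$, let $K(h)$ consist of the $\lceil\sqrt N\rceil$ elements $i\in V$ with the largest values of $\rho_{ih\mid W}$, breaking ties arbitrarily. If $h\in V$, then $h\in K(h)$. The set $R$ misses $K(h)$ with probability at most $(1-N_0/N)^{\sqrt N}\le e^{-10L}$. Assume that it meets all these sets, of which there are at most $2n$.

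From now on, $\rho_{uv}$ stands for $\rho_{uv\mid W\cup R}$. We work in the forest obtained by deleting $W\cup R$ and then all edges of zero correlation. Lemma 2.2(ii), applied with some $r\in R\cap K(h)$ and followed by Lemma 2.2(i), gives

$$\rho_{ih}\le1/\sqrt2\qquad\text{for } h\notin W\cup R,\ \ i\in U\setminus K(h).\tag{5}$$

Assume also that all the sample partial correlations are within $\delta$ of the true matrix $\Gamma$. By Lemma 2.1(i), Proposition 3.1 applies, with $\tau=4\delta$.

**Step 2: a few nodes explain all correlations across the split.** We claim that there is a set $H$ of at most $\log_2(1/\delta)+2$ nodes of the forest such that every pair $i\in A'$, $j\in B$ satisfies

$$\rho_{ij}\le12\delta\qquad\text{or}\qquad\rho_{ij}-\rho_{ih}\rho_{jh}\le30\delta\ \text{ for some }h\in H.\tag{6}$$

If the pivot is empty, then $\rho_{ij}\le5\delta$ and we take $H=\varnothing$.

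Otherwise let $(a,b)$ be the pivot. Then $\rho_{ab}\ge3\delta$, and $\rho_{ij}\le\rho_{ab}+2\delta\le2\rho_{ab}$ for all $i\in A'$, $j\in B$. Since $|\hat\Gamma_{ib}|\le|\hat\Gamma_{ab}|$, the ratios $\hat\Gamma_{ib}/\hat\Gamma_{ab}$ and $\Gamma_{ib}/\Gamma_{ab}$ differ by at most $2\delta/\rho_{ab}$. Hence

$$\Big|\frac{\hat\Gamma_{ib}\hat\Gamma_{aj}}{\hat\Gamma_{ab}}-\frac{\Gamma_{ib}\Gamma_{aj}}{\Gamma_{ab}}\Big|\le\delta+\rho_{aj}\frac{2\delta}{\rho_{ab}}\le5\delta.$$

Put $y_i=\rho_{ib}/\rho_{ab}\le2$ and $z_j=\rho_{aj}\le1$. Together with (2), this gives

$$|\rho_{ij}-y_iz_j|\le10\delta\qquad(i\in A',\ j\in B).\tag{7}$$

If $z_j\le\delta$, then $\rho_{ij}\le12\delta$. Divide the remaining $j\in B$ into the classes $\{j:2^{-p}<z_j\le2^{1-p}\}$, for $p\ge1$.

For a node $v$ in the component of $a$, let $\pi(v)$ be the nearest node to $v$ on the path from $a$ to $b$. In each nonempty class choose $j_0$ with $\pi(j_0)$ closest to $a$, and put $h=\pi(j_0)$ into $H$. For every $j$ in the class, the path from $a$ to $j$ passes through $h$, so

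$$\rho_{jh}=z_j/\rho_{ah}.$$

Fix such a $j$, and let $i\in A'$. If $i$ lies in another component, then $\rho_{ij}=0$. Otherwise there are two cases.

*Case 1: $\pi(i)$ lies between $a$ and $h$, inclusive.* Then $\rho_{ib}=\rho_{ih}\rho_{hb}$, so $\rho_{ih}=y_i\rho_{ah}$. Thus $\rho_{ih}\rho_{jh}=y_iz_j$, and (6) follows from (7).

*Case 2: $\pi(i)$ lies strictly beyond $h$.* Put $\xi=\rho_{h\pi(i)}^2$. Multiplying along paths gives $\rho_{ih}=y_i\rho_{ah}\xi$, and so $\rho_{ih}\rho_{jh}=y_iz_j\xi$. The path from $i$ to $j_0$ passes through $h$, so $\rho_{ij_0}=y_iz_{j_0}\xi$. Applying (7) to $(i,j_0)$ gives $y_iz_{j_0}(1-\xi)\le10\delta$. Since $z_j\le2z_{j_0}$,

$$\rho_{ij}-\rho_{ih}\rho_{jh}=(\rho_{ij}-y_iz_j)+y_iz_j(1-\xi)\le30\delta.$$

This proves (6).

**Step 3: the remaining dependence is small.** By Lemma 2.1(ii), choose a set $Z_0$ of at most $\sqrt N$ nodes whose deletion leaves at most $\sqrt N$ elements of $U$ in each component. Put

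$$Z=R\cup H\cup Z_0\cup\bigcup_{h\in H}K(h).$$

Then $|Z|\le C\sqrt N(L+\log(1/\delta))$.

Let $i\in A\setminus Z$ and $j\in B\setminus Z$. In the second case of (6), inequality (5) gives

$$\rho_{ij\mid W\cup R\cup\{h\}}=\frac{\rho_{ij}-\rho_{ih}\rho_{jh}}{\sqrt{(1-\rho_{ih}^2)(1-\rho_{jh}^2)}}\le60\delta.$$

By Lemma 2.2(i), in either case the partial correlation of $i$ and $j$ given any superset of $W\cup Z$ that excludes them is at most $60\delta$. It is zero if $Z_0$ separates them. At most $N^{3/2}$ pairs are not separated.

A partial correlation $x$ with $x^2\le1/2$ corresponds to conditional mutual information $-\frac12\log(1-x^2)\le x^2$. The chain rule over all pairs therefore gives

$$\mathcal I:=I(X_{A\setminus Z};X_{B\setminus Z}\mid Y_{W\cup Z})\le N^{3/2}(60\delta)^2.$$

The squares of the corresponding canonical correlations sum to at most $2\mathcal I$.

Finally, $\Sigma^V_{AB}$ is the sum of $\operatorname{Cov}(X_A,X_B\mid Y_{W\cup Z})$ and a matrix of rank at most $|Z|$. Conditioning decreases the covariance matrices of $X_A$ and of $X_B$ in the positive semidefinite order. Whitening the first summand by $\Sigma^V_{AA}$ and $\Sigma^V_{BB}$ therefore gives a matrix of squared Frobenius norm at most $2\mathcal I$. So $A\cup B$ is a $(|Z|,2\mathcal I)$-split. ∎

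## Appendix B. Proof of Proposition 4.2

**One cell.** Consider a split cell $(W,V)$ with $N=|V|$, and write $\Omega=\Sigma^B$. Let $S$ be the scatter matrix of the residuals of $X_V$ after regression on $X_W$. Put

$$\tilde M=S_{BA}S_{AA}^{-1},\qquad\hat\Omega=(S_{BB}-S_{BA}S_{AA}^{-1}S_{AB})/m.$$

By the normal theory of regression,

$$\tilde M=M+\Omega^{1/2}GS_{AA}^{-1/2},$$

where $G$ is a $|B|\times|A|$ matrix of independent standard normal variables. It is likely that $\|G\|_{\rm op}\le C\sqrt{N+L}$, and that $S_{AA}/m$ and $\hat\Omega$ are within a factor two of $\Sigma^A$ and $\Omega$.

On these events, the matrix $Q=\hat\Omega^{-1/2}\tilde MS_{AA}^{1/2}$ is within $\lambda=C\sqrt{N+L}$ of $\Theta=\hat\Omega^{-1/2}MS_{AA}^{1/2}$ in operator norm. Define

$$\hat M=\hat\Omega^{1/2}Q^{[\lambda]}S_{AA}^{-1/2}.$$

Let $c_i$ be the canonical correlations of the split. The singular values of $\Omega^{-1/2}M(\Sigma^A)^{1/2}$ are $c_i/\sqrt{1-c_i^2}$, so $\sigma_i(\Theta)^2\le4m\,c_i^2/(1-c_i^2)$. Lemma 4.1 gives

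$$e_V:=\big\|\Omega^{-1/2}(\hat M-M)(\Sigma^A)^{1/2}\big\|_F^2\le C\sum_i\min\Big\{\frac{c_i^2}{1-c_i^2},\frac{N+L}{m}\Big\}.$$

Since $(N+L)/m\le1/2$, each summand is at most $2\min\{c_i^2,(N+L)/m\}$. By the definition of an $(r_V,\varphi_V)$-split,

$$e_V\le C\Big[\frac{r_V(N+L)}{m}+\varphi_V\Big].\tag{8}$$

**Assembly.** Estimate the variance of each singleton cell by its unbiased residual variance. The relative error is likely at most $C\sqrt{L/m}$. Define $\hat\Sigma$ by applying (3) recursively to the estimates.

Let $P_\ell$ be the Gaussian law obtained by using $\hat M$ in the cells of depth less than $\ell$, and the true parameters everywhere else. Then $P_0=N(0,\Sigma)$.

The laws $P_\ell$ and $P_{\ell+1}$ are images, under the same invertible linear map, of two products over cells. The factors differ only in that $M$ is replaced by $\hat M$ in the split cells of depth $\ell$. Hence

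$$\mathrm{KL}(P_\ell\,\|\,P_{\ell+1})=\frac12\sum_{V\text{ of depth }\ell}e_V.$$

In the same way, $\mathrm{KL}(P_D\,\|\,N(0,\hat\Sigma))\le CnL/m$. Pinsker's inequality, the triangle inequality and (8) give (4). ∎

## Appendix C. Proofs of the upper bounds

**Proof of Theorem 5.1.** Take $m=\lceil Cn^{3/2}L/\varepsilon^2\rceil$. Then $\delta\le1/100$ and $\log(1/\delta)\le CL$.

Build the hierarchy by the splitting rule, using one fresh batch at each depth. The cells of a given depth are determined by earlier batches, so Proposition 3.3 applies to each of them. Also $r_V\le|V|$ trivially. Thus, for a cell of size $N$,

$$\frac{r_V(N+L)}{m}+\varphi_V\le C\,\frac{N^{3/2}L}{m}.$$

The cells of depth $\ell$ are disjoint and have size at most $(3/4)^\ell n$. Their values of $N^{3/2}$ therefore sum to at most $(3/4)^{\ell/2}n^{3/2}$. Applying Proposition 4.2 with one more batch bounds the total variation by $C\sqrt{n^{3/2}L/m}$, which is at most $\varepsilon$ when the constant in $m$ is large enough. We have used $D+1$ batches.

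If the tree is known, use the splits of Lemma 2.1(i). These are $(1,0)$-splits, so (4) is at most $CD\sqrt{nL/m}$. This gives the second assertion.

For the third, apply the estimator for a known tree to each of the $\exp(O(n\log n))$ trees with at most $2n$ nodes. Choose among the results by the minimum distance method [11], using $O((n\log n+L)/\varepsilon^2)$ new observations. The error is at most three times that of the best candidate, plus $\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

**Proof of Theorem 5.3.** In each cell $(W,V)$, apply Proposition 3.1 directly to the sample partial correlations on $V$ given $X_W$, again using a fresh batch at each depth. Let $\Gamma$ be the true matrix.

Scale $X$ to have unit variances. Then $\Sigma^V\succeq\kappa^{-1}I$, and its diagonal entries are at most one, so $\Gamma\succeq\kappa^{-1}I$. By Lemma 2.1(i), Lemma 3.2 applies with $b=\sqrt N$. Whitening multiplies Frobenius norms by at most $\kappa$. We thus obtain an $(r,\varphi)$-split with

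$$r\le11k\sqrt N,\qquad\varphi\le\kappa^2N^{3/2}(\tau+\delta)^2.$$

The summation in the previous proof now applies, with $m$ of order $k^4\kappa^2n^{3/2}L/\varepsilon^2$. ∎

**Proof of Theorem 5.4.** Pair the observations and form $m$ independent copies of $(X-X')/\sqrt2$. This vector is centered, has covariance $\Sigma$, and has squared norm at most $2n$. Let $\hat\Gamma$ be its sample second moment matrix. By Hoeffding's inequality and the matrix Bernstein inequality [24], it is likely that

$$\max_{ij}|\hat\Gamma_{ij}-\Sigma_{ij}|\le\delta,\qquad\big\|(I+\Sigma)^{-1/2}(\hat\Gamma-\Sigma)(I+\Sigma)^{-1/2}\big\|_{\rm op}\le C\sqrt{nL/m}\le\tfrac12.$$

Split $[n]$ recursively by Proposition 3.1, applied to principal submatrices of $\hat\Gamma$. This is possible by Lemma 2.1(i). Define $\Sigma_0$ to equal $\Lambda$ on each rectangle $A\times B$, to equal $\Lambda^\top$ on $B\times A$, and to equal $\hat\Gamma$ on the diagonal. All entries of $\Sigma-\Sigma_0$ are at most $\tau+\delta$.

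Apply Lemma 3.2, with $b=\sqrt n$, to every set in the recursion that has more than $\sqrt n$ elements. The remaining entries number at most $n^{3/2}$. Summing over the $O(\log n)$ depths shows that $\Sigma-\Sigma_0$ is within squared Frobenius distance $O_k(n^{3/2}\delta^2\log n)$ of a matrix of rank $O(k\sqrt n\log n)$.

Put $T=(I+\hat\Gamma)^{-1/2}$. Since $\|T\|_{\rm op}\le1$, the same statement holds for $\Theta=T(\Sigma-\Sigma_0)T$. The matrix $Q=T(\hat\Gamma-\Sigma_0)T$ is within $\lambda=C\sqrt{nL/m}$ of $\Theta$ in operator norm. Set

$$\hat\Sigma=\Sigma_0+T^{-1}Q^{[\lambda]}T^{-1}.$$

By Lemma 4.1, $\|T(\hat\Sigma-\Sigma)T\|_F^2=O_k(n^{3/2}L\log n/m)$. Since $I+\hat\Gamma$ is within a factor two of $I+\Sigma$, the theorem follows. ∎

## Appendix D. Proof of the lower bound

We use the following inequality of Devroye, Mehrabian and Reddad [12]:

$$\mathrm{TV}\big(N(0,\Sigma),N(0,\hat\Sigma)\big)\ge\tfrac1{100}\min\big\{1,\ \|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|_F\big\}.\tag{9}$$

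**Lemma D.1.** *Let $m,s,t$ and $\varepsilon\le1/200$ depend on $n$, with $m$ and $1/\varepsilon$ polynomially bounded. Put*

$$d=\lceil n/2\rceil,\qquad q=\lfloor n/(2t)\rfloor,\qquad\theta=10^4\varepsilon/\sqrt q.$$

*Suppose that, for some fixed $c>0$,*

$$s,t,q\ge n^c\qquad\text{and}\qquad\frac{\theta m}{st}\le n^{-c}.\tag{10}$$

*Then a learner as in Theorem 5.2 that uses $m$ observations yields a polynomial-time test for $\mathrm{BPC}(m,d,s,t)$. The test accepts with probability at least $0.6-o(1)$ under the alternative, and at most $\exp(-n^{\Omega(1)})$ under the null hypothesis.*

*Proof.* For large $n$ we have $\theta\le1$. Denote the planted rows and columns by $R_1$ and $C_1$.

*Gaussianization.* Draw $\chi$ distributed as the norm of a standard normal vector in $\mathbb R^m$, and put $\mu=\chi\sqrt{\theta/(st)}$. By (10), $\mu^2\le2n^{-c}$ with probability $1-o(1)$.

Let $\phi_\mu$ be the density of $N(\mu,1)$. Replace each one in the matrix by a draw from $\phi_\mu$. Replace each zero by a draw from the density proportional to $(2\phi_0-\phi_\mu)_+$, which can be sampled by rejection. The function $2\phi_0-\phi_\mu$ is negative only beyond $(\log2)/\mu$, so its negative part has mass $\exp(-n^{\Omega(1)})$. A fair bit is therefore mapped to within this distance of $N(0,1)$. Under the alternative, the new matrix is within total variation $o(1)$ of

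$$\mu\,\mathbf 1_{R_1}\mathbf 1_{C_1}^\top+G,$$

where $G$ has independent standard normal entries.

*Rotation.* Multiply on the left by a uniformly random orthogonal matrix. The noise keeps its law and is independent of the rotation. The vector $\mu\mathbf 1_{R_1}$ has norm $\chi\sqrt{\theta/t}$ and receives a uniform direction, so it becomes $\sqrt{\theta/t}$ times a standard normal vector. The rows are now independent, with law $N(0,I+\frac\theta t\mathbf 1_{C_1}\mathbf 1_{C_1}^\top)$.

*Adding groups.* Append $q-1$ further groups of $t$ columns, generated independently with the same covariance $I+\frac\theta t\mathbf 1\mathbf 1^\top$. Add independent standard normal columns to bring the total to $n$. Permute all the columns at random. The rows are now $m$ observations from (1), with $C_1,\dots,C_q$ uniformly random disjoint sets. In particular, the joint law of the groups and the data is invariant under permutations of the group labels.

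*Recovering the planted columns.* Run the learner. If it succeeds, then (9) and $\|\Sigma\|_{\rm op}\le2$ give $\|\hat\Sigma-\Sigma\|_F\le200\varepsilon$.

Let $e_i$ be the squared norm of row $i$ of $\hat\Sigma-\Sigma$. On success, at least nine tenths of the groups satisfy

$$\sum_{i\in C_g}e_i\le4\cdot10^5\,\varepsilon^2/q=0.004\,\theta^2.$$

By the invariance above, the learner succeeds and $C_1$ satisfies this inequality with probability at least $\frac23\cdot\frac9{10}-o(1)=0.6-o(1)$. On that event some $i\in C_1$ has $e_i\le0.004\,\theta^2/t$.

For each $i$, let $\hat C_i$ be the set of original columns $j$ with $(\hat\Sigma-I)_{ij}\ge\theta/(2t)$. For $i\in C_1$, row $i$ of $\Sigma-I$ equals $(\theta/t)\mathbf 1_{C_1}$. Each misclassified column contributes at least $\theta^2/(4t^2)$ to $e_i$. So for the index found above, $|\hat C_i\,\triangle\,C_1|\le0.016\,t$.

*The test.* Accept if, for some $i$, we have $t/2\le|\hat C_i|\le2t$ and at least $s$ rows of the original bit matrix have at least 90% ones on $\hat C_i$. On the event above, all the planted rows qualify.

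Under the null hypothesis, Hoeffding's inequality and a union bound show that any such set of rows and columns exists with probability at most

$$(d+1)^{2t}\,m^s\,e^{-0.16\,st}=\exp(-n^{\Omega(1)}).\qquad∎$$

**Proof of Theorem 5.2.** (i) Put $x=n^{3/4}/\varepsilon$ and

$$m=\lceil x^{2(1-\gamma)}\rceil,\qquad s=\lfloor m^{1/2-\gamma/10}\rfloor,\qquad t=\lfloor n^{1/2-\gamma/10}\rfloor.$$

Then $m$ and $d$ are polynomially related, $s=o(\sqrt m)$ and $t=o(\sqrt d)$. Moreover,

$$\frac{\theta m}{st}=O\Big(\frac{\varepsilon\,m^{1/2+\gamma/10}}{\sqrt{nt}}\Big)=O\big(x^{-4\gamma/5}n^{\gamma/20}\big)=O(n^{-\gamma/2}).$$

So (10) holds, and Lemma D.1 contradicts the bipartite conjecture.

(ii) Put $m=\lceil n^{4/3-\gamma}\rceil\ge n$. Take a planted clique instance on $2m$ vertices with clique size $\lfloor m^{1/2-\gamma/10}\rfloor$. Form the adjacency matrix between $m$ of the vertices and $d$ others.

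Given the numbers $s$ and $t$ of clique vertices in the two sets, this is an instance of $\mathrm{BPC}(m,d,s,t)$. With probability $1-o(1)$, both numbers are within a factor two of their means. The means have orders $m^{1/2-\gamma/10}$ and $nm^{-1/2-\gamma/10}\ge n^{1/3}$. For all such $s$ and $t$, the number $q$ has order $m^{1/2+\gamma/10}$, and

$$\frac{\theta m}{st}=O\big(m^{3/4+3\gamma/20}/n\big)=O(n^{-\gamma/2}).$$

Run the test of Lemma D.1 for each of these polynomially many pairs $(s,t)$, and accept if any run accepts. This accepts with probability $o(1)$ under the null hypothesis and at least $0.6-o(1)$ under the alternative, contradicting the planted clique conjecture. ∎
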